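\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Asymptotic enumeration of alternating links up to mutation\\
and of bipartite circle graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the prime alternating links with $n$ crossings form
asymptotically $c\,n^{-7/2}\gamma^n$ Conway mutation classes. The constants
are defined by a functional equation, and $6.07<\gamma<6.09$. This is also
the number of branched double covers of these links. The best previous
result was the upper bound $6.114$ on the growth rate. The proof counts
unlabelled planar matroids. The same method, applied to planar matroids with
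a distinguished basis, shows that there are asymptotically
$c'\,n^{-4}\delta^n$ unlabelled bipartite circle graphs on $n$ vertices,
with $9.05<\delta<9.10$.
\end{abstract}

\section{Introduction}
A \emph{Conway mutation} of a link removes a ball whose boundary meets the
link in four points and puts it back after a half-turn permuting these
points. Two links are \emph{mutants} if they are related by a sequence of
mutations. Many invariants are constant on mutation classes, so the number of
classes limits what they can distinguish. Our links are unoriented, non-split
and taken up to isotopy of $S^3$.

Prime alternating links were counted by Sundberg and Thistlethwaite
\cite{ST}, who found the growth rate
$\lambda=(101+\sqrt{21001})/40=6.1479\ldots$. Kunz-Jacques and Schaeffer
\cite{KS} then showed that the number with $n$ crossings is asymptotically
proportional to $n^{-7/2}\lambda^n$. Stoimenow \cite{Sto} proved that the
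number of mutation classes grows at a strictly smaller rate. The best bound
known to us is due to Kelom\"aki, Lacabanne, Tubbenhauer, Vaz and Zhang
\cite{KLTVZ}: the rate is less than $6.114$, even for the finer relation of
oriented mutation. They deduce that for many invariants, including the
branched double cover, the number of values divided by the number of links is
$O(\theta^n)$ for every $\theta>0.99437$. The mutation classes of prime knots
have been tabulated up to 16 crossings \cite{GLTZ}.

Here we determine the growth rate of the number of mutation classes, together
with the polynomial factor and the leading constant.

\begin{theo}\label{t:links}
Let $p_n$ be the number of mutation classes of prime alternating links with
$n$ crossings. Then
\[
p_n\sim\frac{\omega^{5/2}}{486\sqrt\pi}\;n^{-7/2}\gamma^n,
\qquad 6.07<\gamma<6.09 .
\]
Here $\rho=1/\gamma$ is the positive solution of $D(\rho)=1/4$ and
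$\omega=4\rho D'(\rho)$, where $D$ is the series of
Proposition~\ref{p:net} in the plain case. If mirror images are identified,
the number of classes is asymptotic to $p_n/2$.
\end{theo}

By a theorem of Greene \cite{Gr}, recalled below, the branched double cover
is a complete invariant of the mutation class among alternating links.
Dividing by the estimate of \cite{KS} therefore gives the exact order of the
ratio considered in \cite{KLTVZ}.

\begin{cor}
The number of branched double covers of prime alternating links with $n$
crossings, divided by the number of these links, is
$\Theta((\gamma/\lambda)^n)$, where $0.987<\gamma/\lambda<0.991$. For every
invariant that is constant on mutation classes, the corresponding ratio is
$O((\gamma/\lambda)^n)$.
\end{cor}

Our second result concerns \emph{circle graphs}, the intersection graphs of
chords of a circle. These have been listed up to 12 vertices \cite{DP}. We
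know of no earlier asymptotic formula for the bipartite ones.

\begin{theo}\label{t:circle}
The numbers of connected and of all unlabelled bipartite circle graphs on $n$
vertices are asymptotic to $c_1n^{-4}\delta^n$ and $c_2n^{-4}\delta^n$,
respectively, where $c_1,c_2>0$ and $9.05<\delta<9.10$. The constant $\delta$
is determined by
\[
D(1/\delta)=\frac{8(w_0-1)}{w_0^2}-1,\qquad w_0=8-\frac{64}{3\pi},
\]
where $D$ is the series of Proposition~\ref{p:net} in the based case.
\end{theo}

Both theorems are statements about \emph{planar matroids}, that is, cycle
matroids of planar multigraphs. A \emph{plain structure} is a connected planar
matroid $M$ with at least two elements. A \emph{based structure} is a pair
$(M,B)$, where $M$ is a plain structure and $B$ is a basis of $M$. Their
\emph{duals} are $M^*$ and $(M^*,E(M)\setminus B)$. Structures are counted up
to isomorphism, by number of elements. The following translation is known.

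\begin{prop}\label{p:dict}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] Plain structures of size $n$ are in bijection with the mutation
classes of prime alternating links with $n$ crossings, and with the oriented
homeomorphism types of their branched double covers. Duality corresponds to
taking mirror images.
\item[(b)] Based structures of size $n$ are in bijection with the connected
circle graphs on $n$ vertices properly coloured black and white. Duality
corresponds to exchanging the colours.
\end{enumerate}
\end{prop}
\begin{proof}
(a) A reduced alternating diagram has the minimal number of crossings
(Kauffman, Murasugi, Thistlethwaite). It represents a prime non-split link
exactly when its Tait graph is nonseparable (Menasco); see
\cite[Chapters 4 and 5]{Li}. Fix the usual convention by which the crossings
determine the checkerboard colouring. Every nonseparable plane graph with at
least two edges is then a Tait graph, and the mirror image has the dual Tait
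graph. Greene \cite[Theorems 1.1, 1.2 and \S1.2]{Gr} proved that, for two
connected reduced alternating diagrams, the following are equivalent: the
links are mutants; their oriented branched double covers are homeomorphic;
their Tait graphs have isomorphic cycle matroids.

(b) A bicoloured graph with biadjacency matrix $A$ corresponds to the binary
matroid of $(I\ A)$, with the columns of $I$ as basis. This is a bijection on
isomorphism classes. It preserves connectedness and turns the exchange of
colours into duality \cite{Ox}. De Fraysseix \cite{dF} proved that the graph
is a circle graph if and only if the matroid is planar.
\end{proof}

We count structures through their decomposition into 3-connected parts. This
approach goes back to Tutte \cite{Tu} for maps and is developed for graphs in
\cite{CFKS,GLLW}. Grande and Ru\'e \cite{GR} used it for 2-level matroids,
whose parts are uniform. The closest analytic work is Stufler's enumeration of
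unlabelled planar graphs by vertices \cite{Stu}. As he does, we separate the
identity from the other automorphisms of a 3-connected part. His theorem does
not give ours, since many non-isomorphic graphs have the same matroid. We
control the other automorphisms by an elementary bound on their fixed edges,
which remains valid when a spanning tree is distinguished.

Section 2 gives a functional equation for rooted structures, and Section 3
studies the contribution of the 3-connected parts. The root is removed in
Section 4. Both theorems are proved in Section 5.

We use two standard tools \cite{BLL}. For a series $f(x)$, write
$f_k=f(x^k)$. By P\'olya's theorem, substituting objects counted by $f$ into a
class with cycle index series $Z$ gives the series $Z(f_1,f_2,\ldots)$. In
particular, multisets are counted by $\Exp(f)=\exp\sum_{k\ge1}f_k/k$. The
\emph{dissymmetry theorem} (see also \cite{CFKS}) applies to any class whose
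objects carry a canonical tree. It states that
\begin{equation}\label{e:diss}
F=F^{\bullet}+F^{-}-F^{\to},
\end{equation}
where $F$ counts the objects, and the three series on the right count objects
with a distinguished node, edge, or oriented edge of the tree.

\section{Decomposition trees and networks}
A \emph{polyhedron} is a simple 3-connected planar graph with at least four
vertices. A \emph{flag} is a mutually incident vertex, edge and face. By
Whitney's theorems, every isomorphism between the matroids of two polyhedra
comes from a unique graph isomorphism, and this isomorphism preserves faces.
Hence automorphisms act freely on flags, and a polyhedron with a flag is the
same thing as a rooted 3-connected planar map.

By the theorem of Cunningham and Edmonds (\cite{CE},
\cite[Theorem 8.3.10]{Ox}), a connected matroid with at least three elements
is obtained in a unique way by 2-sums along a tree of \emph{parts}, subject to
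the following conditions. Each part has at least three elements and is a
circuit, a cocircuit or 3-connected. No two circuits are adjacent, and no two
cocircuits are adjacent. The matroid is planar exactly when all parts other
than circuits and cocircuits are matroids of polyhedra.

We add one leaf to this tree for each element of the matroid. The elements of
a part are then the tree edges incident with it. The tree of the connected
matroid with two elements is a single edge.

A basis of a 2-sum along $p$ is uniquely of the form
$(B_1\cup B_2)\setminus\{p\}$, where $B_1,B_2$ are bases of the summands and
exactly one contains $p$. Thus a basis of $M$ amounts to assigning every tree
edge to one of its two ends, so that the edges assigned to each part form a
basis of that part. An element lies in the basis of $M$ when its edge is not
assigned to its leaf. In the based case, a polyhedron therefore always comes
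with a spanning tree, and its automorphisms must preserve this tree. Duality
dualizes all parts and reverses all assignments.

Cutting a tree edge produces two \emph{networks}. The size of a network is its
number of leaves. A network is \emph{trivial}, \emph{series}, \emph{parallel}
or \emph{polyhedral} according as the node at the cut is a leaf, a circuit, a
cocircuit or a polyhedron. A based network has \emph{type} $0$ if the cut edge
is assigned to this node, and type $1$ otherwise. Duality exchanges series and
parallel networks, and it exchanges the two types. Let $D(x)$ count all
networks in the plain case, and the networks of one given type in the based
case. In both cases
\[
D(x)=x+2x^2+\cdots .
\]

A \emph{core} $(G,e)$ is a polyhedron with a distinguished edge. In the based
case, this edge must lie outside the spanning tree. The group $\Aut(G,e)$ is
faithfully represented by its action on the two ends and the two sides of $e$.
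So it has at most three nontrivial elements, all of them involutions. The
cycle index series of cores, with respect to the edges other than $e$, is
therefore
\begin{equation}\label{e:H}
H(y,z)=\sum_{(G,e)}\frac1{|\Aut(G,e)|}\sum_{\sigma\in\Aut(G,e)}
y^{i(\sigma)}z^{j(\sigma)}=\frac14h(y)+R(y,z).
\end{equation}
Here $i(\sigma)$ and $j(\sigma)$ are the numbers of fixed points and of
2-cycles of $\sigma$, and $h(y)/4$ is the contribution of $\sigma=1$. A core
gives $4/|\Aut(G,e)|$ rooted maps. Hence $h$ counts rooted 3-connected maps by
non-root edges; in the based case these maps carry a spanning tree avoiding
the root edge. Note that $h(y)=O(y^5)$.

To treat the two cases together, we put
\[
\begin{array}{lll}
\text{plain case:}&\varepsilon=1,&\ell(y)=2\log(1+y)-y,\\[3pt]
\text{based case:}&\varepsilon=2,&\ell(y)=\log(1+y)+\dfrac{y}{1+y}-y .
\end{array}
\]
With $\mu$ the M\"obius function, we also put
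\[
u(x)=\sum_{k\ge2}\frac{\mu(k)}k\log(1+D_k),\qquad U=\log(1+D)+u .
\]
By M\"obius inversion, $U$ is the solution of $\Exp(U)=1+D$.

\begin{prop}\label{p:net}
The series $D$ is determined by $D(0)=0$ and $\Phi(x,D(x))=0$, where
\begin{equation}\label{e:Phi}
\Phi(x,y)=x-\frac2\varepsilon u(x)+\frac14h(y)+R\bigl(y,D(x^2)\bigr)-\ell(y).
\end{equation}
\end{prop}
\begin{proof}
In the plain case, a series network is a multiset of at least two non-series
networks. Hence the non-series networks are counted by $U$. By duality, so are
the non-parallel ones. The four kinds of network give
\[
D=x+2(D-U)+H(D,D_2).
\]

In the based case, a basis of a circuit omits exactly one element. So a series
network of type 1 is a multiset of at least two non-series networks of type 1,
and the latter are counted by $U$. A series network of type 0 consists of one
non-series network of type 0 and a nonempty multiset of non-series networks of
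type 1. If $V$ counts the non-series networks of type 0, then $D=V\Exp(U)$,
that is, $V=D/(1+D)$. By duality, $D-V$ counts the parallel networks of
type 1. Both types have the same series, so P\'olya's theorem applies to the
cores as before, and
\[
D=x+(D-U)+(D-V)+H(D,D_2).
\]
In both cases we obtain $\Phi(x,D)=0$. Since $\ell(y)=y+O(y^2)$, this equation
determines the coefficients of $D$ recursively.
\end{proof}

\section{The polyhedral parts}
We first bound the series $R$.

\begin{lem}\label{l:fix}
A nontrivial automorphism $\sigma$ of a polyhedron with $m$ edges fixes at
most $m/3$ edges.
\end{lem}
\begin{proof}
Each of the four flags $(v,e,f)$ of an edge $e$ determines a \emph{neighbour}
of $e$, namely the other edge at the corner $(v,f)$. The four neighbours are
distinct. The polyhedron and its dual are both simple. Hence a vertex or face
shared by two distinct fixed edges is fixed.

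It follows that two neighbours cannot both be fixed, since $\sigma$ fixes no
flag. Suppose that some edge has three fixed neighbours. We may name them
$e_1,e_2,e_3$, at corners $(v,f)$, $(v,f')$, $(v',f)$. Then $e_1,e_2$ share
$v$ and $e_1,e_3$ share $f$. So the flag $(v,e_1,f)$ is fixed, a
contradiction. If $k$ edges are fixed, counting the pairs of neighbours with
one fixed member now gives $4k\le2(m-k)$.
\end{proof}

\begin{cor}\label{c:R}
Suppose that $h(\tau)<\infty$. If $y,z>0$, $z\le y^2$ and $yz\le\tau^3$, then
\[
R(y,z)\le\frac34\,yz^2\,\frac{h(\tau)}{\tau^5}.
\]
\end{cor}
\begin{proof}
Consider a monomial $y^iz^j$ of $R$, and let $m=i+2j\ge5$. Lemma~\ref{l:fix}
gives $3(i+1)\le m+1$, so $j-i\ge1$. With $t=(yz)^{1/3}\le\tau$, we get
\[
y^iz^j=t^m(z/y^2)^{(j-i)/3}\le t^m(z/y^2)^{1/3}=yz^2t^{m-5}\le yz^2\tau^{m-5}.
\]
Now sum over the at most three nontrivial automorphisms of each core in
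\eqref{e:H}.
\end{proof}

Next we describe the singularity of $h$. Put $s(X)=X^{3/2}$ and $\nu=3/2$ in
the plain case. Put $s(X)=X^2\log(1/X)$ and $\nu=2$ in the based case.

Let $a>0$ and $X=1-x/a$. We call a function $f(x)$ \emph{tame at} $a$ if it is
analytic in a sector $0<|X|<\eta$, $|\arg X|<\phi$, with $\pi/2<\phi<\pi$, is
real for $X>0$, and satisfies there
\[
f(x)=P(X)+\kappa(f)\,s(X)+O(|X|^{5/2})
\]
for a polynomial $P$ of degree at most 2 and a constant $\kappa(f)$. By
Cauchy's estimates, the expansion can be differentiated in smaller sectors. We
write $f(a)$ and $f'(a)$ for the limits at $a$. A real function analytic at
$a$ is tame, with $\kappa=0$.

\begin{lem}\label{l:tame}
\textup{(a)} Let $f^{(1)},\ldots,f^{(k)}$ be tame at $a$, and let $G$ be real
analytic at $(f^{(1)}(a),\ldots,f^{(k)}(a))$. Then
$G(f^{(1)},\ldots,f^{(k)})$ is tame at $a$, with constant
$\sum_i\partial_iG\cdot\kappa(f^{(i)})$.

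\textup{(b)} Let $f$ be tame at $b$, and let $G(x,y,w)$ be real analytic and
zero at $(a,b,f(b))$, where $a>0$. Suppose that $A=G_x$ and
$B=-G_y-G_wf'(b)$ are positive at this point, and put $\omega=aA/(bB)$. Then
$G(x,y,f(y))=0$ has a solution $y(x)$ with $y(a)=b$ and $y'(a)=A/B$, such that
$y$ and $f\circ y$ are tame at $a$, and
\[
\kappa(y)=\frac{G_w\,\omega^\nu\kappa(f)}{B},\qquad
\kappa(f\circ y)=f'(b)\kappa(y)+\omega^\nu\kappa(f).
\]
For real $x<a$ close to $a$, it is the only solution in some fixed interval
$(b-\eta,b)$.
\end{lem}
\begin{proof}
Part (a) is Taylor's formula, since $Xs(X)=O(|X|^{5/2})$.

For (b), put $Y=1-y/b$. The equation becomes
\begin{equation}\label{e:local}
Y=\omega X-\frac{G_w\kappa(f)}{bB}\,s(Y)+Q(X,Y)+O\bigl((|X|+|Y|)^{5/2}\bigr),
\end{equation}
where $Q$ is a quadratic form. Take $X$ small and in a sector slightly
narrower than that of $f$. For a small constant $c>0$, the disc
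$|Y-\omega X|\le c|X|$ lies in the sector of $f$. By Rouch\'e's theorem, it
contains exactly one solution. This solution is simple, hence analytic in $X$,
and it is real for $X>0$.

We have $Y=\omega X+O(|s(X)|)$. In the based case, this gives
\[
s(Y)=\omega^2s(X)-\omega^2(\log\omega)X^2+O(|X|^{5/2}).
\]
In the plain case, one substitution in \eqref{e:local} gives
$Y=\omega X+c'X^{3/2}+O(|X|^2)$, and hence
\[
s(Y)=\omega^{3/2}s(X)+c''X^2+O(|X|^{5/2}).
\]
Substituting in \eqref{e:local} and in the expansion of $f$ proves the
formulas. For small real $X$ and small $Y>0$, the derivative of the right side
of \eqref{e:local} with respect to $Y$ is small. This proves uniqueness.
\end{proof}

\begin{prop}\label{p:h}
The series $h$ has the radius of convergence $\tau$ given in
Table~\ref{tab}. It is tame at $\tau$, with $\kappa(h)\ne0$. Moreover,
$h'(\tau)\le1$ and $h(\tau)<\tau/100$.
\end{prop}
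\begin{proof}
\emph{Plain case.} Tutte's enumeration of rooted 3-connected maps \cite{Tu}
(see also \cite{ST}) gives
\[
h(y)=\frac{2y}{1+y}-y+\frac{(1-4y)^{3/2}-1-10y+2y^2}{2(2+y)^3}.
\]
Thus $\tau=1/4$, $h(\tau)=1/540$, $h'(\tau)=167/2025$ and $\kappa(h)=32/729$.

\emph{Based case.} By Mullin \cite{Mu}, rooted planar maps with a spanning
tree are counted by
\[
W(t)=\sum_{n\ge0}\mathrm{Cat}_n\mathrm{Cat}_{n+1}t^n
=\frac{1-{}_2F_1(-\frac12,\frac12;2;16t)}{2t},
\]
where $\mathrm{Cat}_n$ is the Catalan number. The classical expansion of the
hypergeometric function at 1 \cite[15.1.20 and 15.3.11]{AS} shows that $W$ is
tame at $1/16$, with $\kappa(W)\ne0$ and $W(1/16)=w_0=8-64/(3\pi)$.

Let $N(\xi)$ count, by non-root edges, the rooted nonseparable maps with at
least two edges and with a spanning tree avoiding the root edge. By duality,
the same series counts those whose tree contains the root edge. Tutte's block
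decomposition, written for tree-rooted maps in \cite{AFS}, gives
\begin{equation}\label{e:block}
W=1+2\xi+2\xi N(\xi),\qquad \xi=tW^2 .
\end{equation}
Nonseparable maps decompose as in Proposition~\ref{p:net}, with two changes
\cite{Tu}: the constituents of a series or parallel network are linearly
ordered, and the cores are rooted maps. So the series $V^{(1)}$ and $V^{(0)}$
of non-series networks of the two types satisfy
\[
1+N=\frac1{1-V^{(1)}},\qquad N=\frac{V^{(0)}}{(1-V^{(1)})^2},
\]
and we have
\begin{equation}\label{e:N}
N=\xi+(N-V^{(1)})+(N-V^{(0)})+h(N).
\end{equation}
Put $y(t)=N(tW(t)^2)$. Elimination gives the parametrization
\begin{equation}\label{e:param}
y=\frac{W-1}{2tW^2}-1,\qquad
h(y)=\frac y{1+y}+\frac y{(1+y)^2}-y-tW^2 .
\end{equation}

The series $y(t)=t+\cdots$ has nonnegative coefficients. By \eqref{e:block},
it converges at $1/16$, to $\tau=8(w_0-1)/w_0^2-1$. The four terms on the
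right of \eqref{e:N} are also series in $t$ with nonnegative coefficients.
Hence $h(\tau)<\infty$ and $h'(y(t))y'(t)\le y'(t)$, so $h'(\tau)\le1$. The
value of $h(\tau)$ follows from \eqref{e:param}.

Apply Lemma~\ref{l:tame}(b) to $y+1-(w-1)/(2tw^2)=0$, with $w=W(t)$ and with
$t$ as the unknown. Here $A=1$ and $B=y'(1/16)>0$. We find that $t$ and $w$
are tame functions of $y$ at $\tau$, and that
\begin{equation}\label{e:nonzero}
\kappa(w)-W'(1/16)\,\kappa(t)\ne0 .
\end{equation}
By Lemma~\ref{l:tame}(a), the functions $\xi=tw^2$ and $h$ are tame at $\tau$,
with $\kappa(h)=-\kappa(\xi)$. Conversely, $w=1+2\xi(1+y)$ and $t=\xi/w^2$. So
$\kappa(\xi)=0$ would imply $\kappa(w)=\kappa(t)=0$, contrary to
\eqref{e:nonzero}. Thus $\kappa(h)\ne0$. In particular, $\tau$ is a
singularity of $h$, and hence its radius of convergence.
\end{proof}

\section{Unrooted structures}
Let $F(x)$ count plain or based structures, according to the case. Let $Z$ be
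the cycle index series of polyhedra with respect to their edges.
Differentiating a cycle index series in its first variable distinguishes an
element \cite{BLL}. Hence
\begin{equation}\label{e:dZ}
\partial_yZ(y,z,\ldots)=\varepsilon H(y,z).
\end{equation}
The factor 2 in the based case arises because the distinguished edge may lie
inside or outside the spanning tree, and duality exchanges these two
possibilities.

\begin{prop}\label{p:F}
We have
\begin{align}
F&=xD+2D-2(1+D)U+\tfrac12(D^2-D_2)+Z(D,D_2,\ldots)&&\text{(plain case)},
\label{e:F1}\\
F&=2xD+D^2-2DU+Z(D,D_2,\ldots)&&\text{(based case)}.\label{e:F2}
\end{align}
\end{prop}
\begin{proof}
Put $S=D-U$. In the plain case, a distinguished leaf gives $xD$. A
distinguished circuit gives a multiset of at least three non-series networks,
and cocircuits contribute the same series. Thus
\[
F^\bullet=xD+2\bigl(S-\tfrac12(U^2+U_2)\bigr)+Z(D,D_2,\ldots).
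\]
An edge joins two networks that are not both series and not both parallel.
Counting ordered and unordered pairs gives
\[
F^\to=D^2-2S^2,\qquad F^-=\tfrac12(D^2-2S^2+D_2-2S_2).
\]

In the based case, a distinguished circuit carries one non-series network of
type 0 and at least two of type 1. An edge joins networks of different types,
so its two orientations are never isomorphic. Thus
\[
F^\bullet=2xD+2VS+Z(D,D_2,\ldots),\quad
F^-=D^2-2S(D-V),\quad F^\to=2F^- .
\]
In both cases the result follows from \eqref{e:diss}.
\end{proof}

For example, $F=x^2+2x^3+3x^4+6x^5+13x^6+28x^7+\cdots$ in the plain case, and
$F=x^2+2x^3+4x^4+10x^5+\cdots$ in the based case.

As is familiar for labelled trees, the unrooted series is stationary with
respect to the rooted one. This yields a formula for $F'$ from which $h$ has
disappeared.

\begin{cor}\label{c:Fprime}
Put $K(x)=Z(0,D_2,D_3,\ldots)-2u-D_2/2$ in the plain case, and
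$K(x)=Z(0,D_2,D_3,\ldots)$ in the based case. Then $F'(x)=J(x,D(x))$, where
\[
J(x,y)=K'(x)+\varepsilon\int_0^y\Phi_x(x,v)\,dv .
\]
\end{cor}
\begin{proof}
In the right side of \eqref{e:F1} or \eqref{e:F2}, replace $D$ by $y$ and $U$
by $\log(1+y)+u(x)$, leaving $D_2,D_3,\ldots$ unchanged. Call the result
$\Psi(x,y)$. Then $\Psi(x,0)=K(x)$. Direct differentiation, using
\eqref{e:dZ}, gives $\Psi_y=\varepsilon\Phi$. Hence $\Psi_x=J$. Now
differentiate $F(x)=\Psi(x,D(x))$ and use $\Phi(x,D(x))=0$.
\end{proof}

\section{Asymptotics}
Let $\rho$ be the radius of convergence of $D$. It is positive, because there
are only exponentially many rooted planar maps with a marked set of edges. The
series $h(D)/4$ is dominated coefficientwise by $D$, so
\begin{equation}\label{e:Dtau}
D(\rho)\le\tau .
\end{equation}
In particular, $\rho+2\rho^2\le\tau$. This gives $\rho<0.184$ in the plain
case and $\rho<0.118$ in the based case.

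Write $D=\sum d_nx^n$, so that $D(\rho^k)=\sum d_n\rho^n\rho^{(k-1)n}$.
Separating the first one or two terms and using \eqref{e:Dtau}, we obtain
\begin{equation}\label{e:Dk}
\rho^k\le D(\rho^k)\le\rho^k+\tau\rho^{2k-2},\qquad
z_-(\rho)\le D(\rho^2)\le z_+(\rho),
\end{equation}
where
\[
z_-(x)=x^2+2x^4,\qquad z_+(x)=x^2+\tau x^3+x^4-2x^5 .
\]
Both functions increase on $[0,0.2]$. It follows that $D(\rho^2)<0.037$ in the
plain case and $D(\rho^2)<0.015$ in the based case. In each case this is less
than $q^2$, where $q=\sqrt3\,\tau/2$.

We may therefore fix $r$ with $\rho<r<\min(0.184,\sqrt\rho)$ and
$D(r^2)<q^2$. Then $r<q$, and
\begin{equation}\label{e:q}
D(r^k)\le r^{k-2}D(r^2)\le q^k\qquad(k\ge2).
\end{equation}

\begin{lem}\label{l:an}
The functions $\Phi(x,y)-h(y)/4$ and $J(x,y)$ are analytic for $|x|<r$,
$|y|<4\tau/3$. For $|x|<r$ and $|y|\le\tau$, we have
$\operatorname{Re}(-\Phi_y(x,y))>0.06$.
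\end{lem}
\begin{proof}
By \eqref{e:q}, $u$ is analytic for $|x|<r$. Corollary~\ref{c:R} gives
$R(4\tau/3,q^2)\le\frac9{16}h(\tau)$. Since $R$ has nonnegative coefficients,
this proves the claim for $\Phi-h/4$, and hence for $\Phi_x$.

By \eqref{e:q} again, $Z(0,D_2,D_3,\ldots)$ is dominated on $|x|\le r$ by
$Z(q,q^2,\ldots)$. This is the ordinary generating series of polyhedra,
evaluated at $q$. It is at most $qh(q)<\infty$. So $K$ and $J$ are analytic as
claimed.

For $|y|\le\tau$, we have $|\ell'(y)-1|\le2/3$ in both cases, and
$|h'(y)|\le1$. By convexity,
\[
|R_y(y,D(x^2))|\le R_y(\tau,q^2)\le\frac{R(4\tau/3,q^2)}{\tau/3}<0.02 .
\]
Hence $\operatorname{Re}(-\Phi_y)>1/3-1/4-0.02>0.06$.
\end{proof}

\begin{prop}\label{p:asym}
We have $D(\rho)=\tau$. The function $F'$ is tame at $\rho$, and it is
analytic at every other point of $|x|\le\rho$. With
$\omega=\rho D'(\rho)/\tau$,
\begin{equation}\label{e:asym}
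[x^n]F\sim\frac{\varepsilon\tau\,\kappa(h)\,c_s}{4}\;
\omega^{\nu+1}\,n^{-\nu-2}\rho^{-n},
\end{equation}
where $c_s=3/(4\sqrt\pi)$ in the plain case and $c_s=2$ in the based case.
\end{prop}
\begin{proof}
By \eqref{e:Dtau}, $D$ is continuous on $|x|\le\rho$. Suppose that
$|x_0|=\rho$ and $|D(x_0)|<\tau$. Then Lemma~\ref{l:an} and the implicit
function theorem show that $D$ is analytic at $x_0$. By Pringsheim's theorem,
$D$ is singular at $\rho$, so $D(\rho)=\tau$. Since $d_1,d_2>0$, we have
$|D(x_0)|<\tau$ at every other point of the circle.

Put $A=\Phi_x(\rho,\tau)$ and $B=-\Phi_y(\rho,\tau)>0$. For $0<x<\rho$,
\[
\Phi_x(x,D(x))=-\Phi_y(x,D(x))\,D'(x)>0.06,
\]
so $A>0$ as well. Apply Lemma~\ref{l:tame}(b) with $f=h$ and
$G(x,y,w)=\Phi(x,y)-h(y)/4+w/4$. By uniqueness, the solution is $D$. Thus $D$
is tame at $\rho$, with $D'(\rho)=A/B$ and
$\kappa(D)=\omega^\nu\kappa(h)/(4B)$.

By Corollary~\ref{c:Fprime} and Lemmas~\ref{l:tame}(a) and \ref{l:an}, the
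function $F'$ has the stated analytic properties. Since
$J_y(\rho,\tau)=\varepsilon A$,
\[
\kappa(F')=\varepsilon A\,\kappa(D)
=\frac{\varepsilon\tau\,\kappa(h)}{4\rho}\,\omega^{\nu+1}\ne0 .
\]
Now $[x^n]s(1-x)\sim c_sn^{-\nu-1}$. By the transfer theorem
\cite[Theorem VI.3]{FS}, the error term $O(|X|^{5/2})$ contributes
$O(n^{-7/2}\rho^{-n})$ to the coefficients of $F'$. This is negligible because
$\nu\le2$. Formula \eqref{e:asym} follows from $n[x^n]F=[x^{n-1}]F'$.
\end{proof}

The constant in \eqref{e:asym} is nonzero, and hence positive. To identify
mirror images, or to forget the colours of a bipartite graph, we must show
that few structures are self-dual.

\begin{prop}\label{p:self}
The series $\widehat F$ of structures isomorphic to their duals converges at
$x=r$.
\end{prop}
\begin{proof}
We first show that the series of self-dual networks is at most $q$ at $x=r$.
In the based case there are no such networks, since duality changes the type.

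In the plain case, a nontrivial self-dual network is polyhedral. An
isomorphism with its dual induces an isomorphism $\varphi$ from its core to
the dual core. For a given core there are at most four such maps, and we view
them as permutations of the edges. The network attached at $\varphi(a)$ is
dual to the one attached at $a$. So the whole network is determined by the
core, by $\varphi$, and by one network for each cycle of $\varphi$ on the
non-root edges. The networks at fixed edges are self-dual.

We use induction on the height of the tree. A cycle of length $k\ge2$
contributes at most $q^k$, by \eqref{e:q}. A fixed edge contributes at most
$q$, by the induction hypothesis. The total is at most
\[
r+4h(q)<0.184+4/540<q,
\]
which completes the induction.

Now consider a self-dual structure with at least three elements. An
isomorphism with its dual induces an automorphism of its tree. This
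automorphism either reverses an edge or fixes an internal node. In the first
case the structure is determined by a network of half its size, and such
structures contribute at most $D(r^2)$. In the second case the node is a
polyhedron. If it has $m$ edges, there are at most $4m$ choices for the
induced map $\varphi$, and each contributes at most $q^m$, as above. There are
at most $[y^{m-1}]h$ such polyhedra. The resulting sum converges because
$q<\tau$.
\end{proof}

It remains to locate $\rho$.

\begin{prop}\label{p:num}
We have $0.16421<\rho<0.16474$ in the plain case, and $0.11<\rho<0.1104$ in
the based case.
\end{prop}
\begin{proof}
Put $T=\ell(\tau)-h(\tau)/4$. The equation $\Phi(\rho,\tau)=0$ reads
\begin{equation}\label{e:rho}
\rho-\frac2\varepsilon u(\rho)+R\bigl(\tau,D(\rho^2)\bigr)=T .
\end{equation}
In $u(\rho)$, the term $k=4$ vanishes. By \eqref{e:Dk}, the terms with $k\ge5$
have total absolute value at most $1.01\rho^5/(5(1-\rho))<\rho^5/4$. Using
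\eqref{e:Dk} and Corollary~\ref{c:R} for the other terms, we obtain
$\Lambda_-(\rho)\le T\le\Lambda_+(\rho)$, where
\begin{align*}
\Lambda_-(x)&=x+\frac2\varepsilon\Bigl(\frac{\log(1+z_-(x))}2
+\frac{\log(1+x^3)}3-\frac{x^5}4\Bigr),\\
\Lambda_+(x)&=x+\frac2\varepsilon\Bigl(\frac{\log(1+z_+(x))}2
+\frac{x^3+\tau x^4}3+\frac{x^5}4\Bigr)+\frac{3h(\tau)}{4\tau^4}\,z_+(x)^2 .
\end{align*}
Both functions increase on $[0,0.2]$. The result follows from the values in
Table~\ref{tab}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & plain case & based case\\
\hline
$\tau$ & $1/4$ & $0.14528\ldots$\\
$h(\tau)$ & $1/540$ & $0.000917\ldots$\\
$T$ & $0.19582\ldots$ & $0.11699\ldots$\\
$\Lambda_+$ & $\Lambda_+(0.16421)<0.19580$ & $\Lambda_+(0.11)<0.11687$\\
$\Lambda_-$ & $\Lambda_-(0.16474)>0.19585$ & $\Lambda_-(0.1104)>0.11704$\\
\hline
\end{tabular}
\caption{Constants for the two cases}\label{tab}
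\end{table}

\begin{proof}[Proof of Theorem~\ref{t:links}]
By Proposition~\ref{p:dict}(a), $p_n=[x^n]F$ in the plain case. In
\eqref{e:asym} we have $\nu=3/2$ and
\[
\frac{\varepsilon\tau\,\kappa(h)\,c_s}4
=\frac1{16}\cdot\frac{32}{729}\cdot\frac3{4\sqrt\pi}=\frac1{486\sqrt\pi}.
\]
Proposition~\ref{p:num} gives the bounds on $\gamma=1/\rho$. Up to mirror
image, the classes are counted by $(F+\widehat F)/2$. The coefficients of
$\widehat F$ are $O(r^{-n})$ by Proposition~\ref{p:self}, and are therefore
negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:circle}]
Work in the based case, and put $\delta=1/\rho$. A connected bipartite graph
has a unique bipartition. By Proposition~\ref{p:dict}(b), the connected
bipartite circle graphs are counted by $C=x+(F+\widehat F)/2$. Their
asymptotic number and the assertions on $\delta$ follow from
Propositions~\ref{p:asym}, \ref{p:self} and \ref{p:num}, with $\nu=2$.

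All bipartite circle graphs are counted by $\Gamma=\exp(C+E)$, where
$E=\sum_{k\ge2}C_k/k$ is analytic for $|x|<r$. Integrating the expansion of
$C'$ shows that $C$ is tame at $\rho$, with $\kappa(C)=0$. By
Lemma~\ref{l:tame}(a), the function $\Gamma'=\Gamma\,(C'+E')$ is tame at
$\rho$, with constant $\Gamma(\rho)\kappa(C')$. It has no other singularity on
$|x|\le\rho$. The transfer theorem now gives the second formula, with
$c_2=\Gamma(\rho)\,c_1$.
\end{proof}

\begin{rem}
Solving \eqref{e:rho} with truncations of $D$ and $R$ gives
$\gamma\approx6.081$ and $\gamma/\lambda\approx0.989$. The leading constant in
Theorem~\ref{t:links} comes out as approximately $0.0038$. These three values
are numerical estimates; the proved bounds are those of
Proposition~\ref{p:num}.
\end{rem}

\end{document}
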